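\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{W_{max}}
\newcommand{\lexmax}{\emph{lex-max-WS}}

\title{A Threshold Approach to Fair Distribution of Welfare}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider agents who must agree on one alternative and can compensate each other with money. Babaioff and Feige proved that under a submodularity condition, which holds when students share an apartment, such agents have a solution that is efficient, fair and decomposable, and that egalitarian criteria single it out. We give a simpler proof of this theorem. Offer all agents the same gain $t$, let $t$ rise, and award each agent the value of $t$ at which she joins the most violated fairness constraint. One application of submodularity and one comparison of slopes give two facts about these thresholds, from which existence, Lorenz domination and decomposability each follow in a few lines. The proof uses no linear programming duality, no algorithm or induction, and no exchange argument.
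\end{abstract}

\section{Introduction}

\subsection{Background}

Two students rent an apartment with a large room and a small room. The small room is worth~0 to both. The large room is worth~20 to student~1 and~4 to student~2. If they toss a coin, their expected utilities are~10 and~2. Giving the large room to student~1 creates a gain of~8 over the coin toss, and they can use money to share this gain.

Babaioff and Feige~\cite{BF19} propose to share it as equally as possible, subject to two requirements. Nobody should lose relative to the coin toss, and no group should end up with more than its favorite allocation would give it without money. Here the second requirement caps the gains of the groups $\{1\}$, $\{2\}$ and $\{1,2\}$ at $10$, $2$ and $8$. The most equal division therefore gives a gain of~6 to student~1 and of~2 to student~2.

There is another way to arrive at these numbers. Ignore the caps and offer each student a gain of $t$. The three groups exceed their caps by $t-10$, $t-2$ and $2t-8$, and the empty group does so by~0. The group with the largest excess changes with $t$ as follows.

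\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l||c|c|c|}
\hline
{\bf Offer} & $t<2$ & $2<t<6$ & $t>6$\\ \hline
{\bf Group with largest excess} & $\emptyset$ & $\{2\}$ & $\{1,2\}$\\ \hline
\end{tabular}
\end{center}

Student~2 joins this group at $t=2$ and student~1 joins it at $t=6$, which are exactly their gains. That such thresholds describe the egalitarian solution of a submodular problem is a result of Fujishige~\cite{Fuj80}. We show that if one takes them as the \emph{definition} of a solution, the main theorem of~\cite{BF19} can be proved from scratch with very little work.

\subsection{The model}

We use the model of~\cite{BF19}. An \emph{instance} consists of a set $\N$ of $n$ agents, a finite set $\A$ of alternatives, and a valuation $v_i:\A\to\mathbb{R}$ for each agent $i$. For a vector $y$ and a set $S$ of agents we write $y(S)=\sum_{i\in S}y_i$ and $\bar S=\N\setminus S$. We also write $a^+=\max(a,0)$.

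A \emph{solution} is an alternative $A^*$ that maximizes the welfare $\sum_{i\in\N}v_i(A)$, together with transfers $p\in\mathbb{R}^{\N}$ such that $p(\N)=0$. It gives agent $i$ utility $v_i(A^*)+p_i$. Solutions are judged against a given distribution $\pi$ over $\A$, the \emph{disagreement point}. Let $d_i$ be the expectation of $v_i$ under $\pi$. The \emph{gain} of agent $i$ is $y_i=v_i(A^*)+p_i-d_i$. For $S\subseteq\N$ define
\[
\W(S)=\max_{A\in\A}\sum_{i\in S}v_i(A),\qquad W_\pi(S)=d(S),\qquad f(S)=\W(S)-W_\pi(S).
\]
We have $f(\emptyset)=0$, and $f\ge0$ because a maximum is at least an average. The gain vectors of solutions are exactly the vectors $y$ with $y(\N)=f(\N)$. We identify a solution with its gain vector, and uniqueness is always meant in this sense.

A set function $g$ is \emph{submodular} if $g(S)+g(T)\ge g(S\cap T)+g(S\cup T)$ for all $S,T$, and \emph{monotone} if $g(S)\le g(T)$ whenever $S\subseteq T$. Since $W_\pi$ is additive, $f$ is submodular if and only if $\W$ is.

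In the \emph{Shared-Rental problem} the alternatives are the assignments of $n$ rooms to the $n$ agents, and each agent cares only about her own room. The disagreement point comes from \emph{Random Priority} (RP), in which agents choose in a uniformly random order.

\subsection{Our contribution}

We give a new proof of the main result of~\cite{BF19}.

\medskip\noindent{\bf Theorem (informal).} \emph{If $\W$ is submodular, as it is in the Shared-Rental problem, then some welfare maximizing solution meets both fairness requirements. Exactly one such solution is the most egalitarian, and it respects decompositions of the instance whenever the disagreement point does.}
\medskip

All the formal statements behind this theorem are proved in their original generality.

\begin{enumerate}
\item The set of fair solutions, called the WS-core, is nonempty if $\W$ is submodular, and also if $\W-W_\pi$ is monotone. See Theorem~\ref{thm:exist}.

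\item If $\W$ is submodular, one solution in the WS-core Lorenz dominates all the others. It is the unique lexicographically maximal solution and the unique min-square solution. See Theorem~\ref{thm:lorenz}.

\item This solution is weakly decomposable, and it is strongly decomposable whenever the disagreement mechanism is. See Corollary~\ref{cor:decomp}.

\item The Shared-Rental problem with RP satisfies these hypotheses. See Appendix~\ref{app:rental}.
\end{enumerate}

The proof rests on two facts about thresholds: they can only drop when more agents are present, and the thresholds that a group $P$ would have on its own add up to $f(P)$. Both are known properties of the egalitarian solution. Our contribution is to derive them directly, before anything is known about feasibility or optimality, and to deduce the theorem from them. No earlier result is used as a black box in proving items~1--4. Section~\ref{sec:compare} credits the ingredients and compares the proof with earlier ones.

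\section{The Welfare-Sharing Core}\label{sec:core}

The two fairness requirements take the following form. The upper bounds are the stand alone test of Moulin~\cite{Mou92}.

\begin{definition}[WS-core \cite{BF19}]
The \emph{anticore} is the set of vectors $y$ with $y(\N)=f(\N)$ and $y(S)\le f(S)$ for all $S\subseteq\N$. The \emph{welfare-sharing core} (WS-core) is the set of nonnegative vectors in the anticore.
\end{definition}

\begin{theorem}[{\cite[Theorem 2.2]{BF19}}]\label{thm:exist}
The WS-core is nonempty under each of the following conditions.
\begin{enumerate}
\item $\W$ is submodular.
\item $\W-W_\pi$ is monotone.
\end{enumerate}
\end{theorem}

In each case we exhibit a solution: the vector of thresholds in the first, and the solution without transfers in the second.

\subsection{The submodular case}\label{sec:sub}

Assume that $f$ is submodular. For $P\subseteq\N$ and $t\in\mathbb{R}$, call a set \emph{critical for $(P,t)$} if it maximizes the excess $t|S|-f(S)$ over all $S\subseteq P$. The following lemma is the only place where the proof uses submodularity.

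\begin{lemma}\label{lem:nest}
Let $P\subseteq Q$ and $s<t$. If $S$ is critical for $(P,s)$ and $T$ is critical for $(Q,t)$, then $S\subseteq T$.
\end{lemma}

\begin{proof}
Compare $S$ with $S\cap T\subseteq P$, apply submodularity, and compare $T$ with $S\cup T\subseteq Q$:
\begin{equation}\label{eq:key}
s\,|S\setminus T|\;\ge\; f(S)-f(S\cap T)\;\ge\; f(S\cup T)-f(T)\;\ge\; t\,|S\setminus T|.
\end{equation}
As $s<t$, the set $S\setminus T$ is empty.
\end{proof}

Define the \emph{threshold} of an agent $i$ in a group $P\ni i$ by
\[
x^P_i=\inf\{t:\ i\text{ belongs to some set that is critical for }(P,t)\},
\]
and let $x=x^{\N}$. For $t<0$ the only critical set is $\emptyset$, because $f\ge0$. For large $t$ the only critical set is $P$. Hence $0\le x_i^P<\infty$.

If $t<x_i^P$, then $i$ is in no critical set for $(P,t)$. If $t>x_i^P$, then by Lemma~\ref{lem:nest} she is in every critical set for $(P,t)$, and also in every critical set for $(\N,t)$. In particular,
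\begin{equation}\label{eq:mono}
x_i\le x^P_i\qquad\text{for all } i\in P.
\end{equation}

\begin{lemma}\label{lem:slope}
For every $P\subseteq\N$ and every $t\in\mathbb{R}$,
\[
\max_{S\subseteq P}\bigl(t|S|-f(S)\bigr)=\sum_{i\in P}(t-x_i^P)^+ .
\]
Consequently, $x^P(P)=f(P)$.
\end{lemma}

\begin{proof}
Both sides are continuous in $t$ and vanish for $t<0$. On an open interval that contains none of the thresholds $x_i^P$, the only critical set is the fixed set $S=\{i\in P: x_i^P<t\}$, so both sides have slope $|S|$ there. Hence they are equal everywhere. For large $t$ the equality reads $t|P|-f(P)=t|P|-x^P(P)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}, case 1]
We have seen that $x\ge0$. By~\eqref{eq:mono} and Lemma~\ref{lem:slope}, every $P\subseteq\N$ satisfies $x(P)\le x^P(P)=f(P)$, with equality for $P=\N$. So $x$ is in the WS-core.
\end{proof}

\subsection{The monotone case}

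\begin{proof}[Proof of Theorem~\ref{thm:exist}, case 2]
Choose $A^*$ and make no transfers. The resulting gain vector $y$ is in the anticore by the definition of $\W$. For every agent $i$,
\[
y_i=f(\N)-y(\N\setminus\{i\})\ge f(\N)-f(\N\setminus\{i\})\ge0. \qedhere
\]
\end{proof}

\section{Decomposability}\label{sec:decomp}

We recall the decomposition notions of~\cite{BF19}. An alternative is \emph{Pareto optimal for $S$} if no alternative is at least as good for all agents of $S$ and better for one of them. Given an instance $I$, let $I_S$ be the instance with the same alternatives and with only the agents of $S$.

\begin{definition}[component, decomposability]\label{def:comp}
A set $S\subseteq\N$ is a \emph{component} if, whenever $A$ is Pareto optimal for $S$ and $B$ is Pareto optimal for $\bar S$, some alternative $C$ has $v_i(C)=v_i(A)$ for all $i\in S$ and $v_i(C)=v_i(B)$ for all $i\in\bar S$.

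A solution is \emph{weakly decomposable} if $p(S)=0$ for every component $S$. A mechanism is \emph{strongly decomposable} if, for every instance $I$ and every component $S$ of $I$, it gives each agent of $S$ the same expected utility in $I$ as in $I_S$.
\end{definition}

For thresholds, decomposability is the case of equality in~\eqref{eq:mono}.

\begin{proposition}\label{pro:decomp}
If $\W$ is submodular and $S$ is a component, then $x_i=x_i^S$ for all $i\in S$.
\end{proposition}

\begin{proof}
An alternative that maximizes the welfare of a set is Pareto optimal for that set. So some alternative attains $\W(S)$ and $\W(\bar S)$ simultaneously. With Lemma~\ref{lem:slope} this gives
\[
x(\N)=f(\N)\ge f(S)+f(\bar S)=x^S(S)+x^{\bar S}(\bar S).
\]
Hence none of the inequalities~\eqref{eq:mono} for $P=S$ and $P=\bar S$ can be strict.
\end{proof}

\section{Selecting a solution from the welfare-sharing core}\label{sec:select}

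\subsection{Selection concepts}

Let $\hat y_1\le\dots\le\hat y_n$ denote the coordinates of a vector $y$ in sorted order. Three ways of choosing a most egalitarian vector $y$ from the WS-core are considered in~\cite{BF19}.

\begin{itemize}
\item A \emph{min-square} solution minimizes $\sum_i y_i^2$.
\item A \emph{lexicographically maximal} (\lexmax) solution maximizes $\hat y_1$, subject to this maximizes $\hat y_2$, and so on.
\item A \emph{Lorenz dominating} solution Lorenz dominates every $z$ in the WS-core, meaning that $\sum_{j\le k}\hat y_j\ge\sum_{j\le k}\hat z_j$ for all $k$.
\end{itemize}

\subsection{A Lorenz dominating solution}

All three rules select the vector of thresholds. The next theorem contains Theorem~4.4 and Corollary~4.5 of~\cite{BF19}.

\begin{theorem}\label{thm:lorenz}
If $\W$ is submodular, then $x$ Lorenz dominates every vector in the anticore. Within the WS-core, $x$ is the unique Lorenz dominating solution, the unique min-square solution and the unique lexicographically maximal solution.
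\end{theorem}

\begin{proof}
We know that $x$ is in the WS-core. Let $y$ be in the anticore. By Lemma~\ref{lem:slope}, for every $t$,
\begin{equation}\label{eq:short}
\sum_i(t-x_i)^+=\max_{S\subseteq\N}\bigl(t|S|-f(S)\bigr)\le\max_{S\subseteq\N}\bigl(t|S|-y(S)\bigr)=\sum_i(t-y_i)^+ .
\end{equation}
Taking $t=\hat y_k$ gives Lorenz domination:
\[
\sum_{j\le k}(t-\hat x_j)\le\sum_i(t-x_i)^+\le\sum_i(t-y_i)^+=\sum_{j\le k}(t-\hat y_j).
\]

Integrating~\eqref{eq:short} over $t\le M$, where $M$ exceeds all coordinates of $x$ and $y$, gives $\sum_i(M-x_i)^2\le\sum_i(M-y_i)^2$. As $x(\N)=y(\N)$, this says that $\sum_i x_i^2\le\sum_i y_i^2$. The sum of squares is strictly convex and the anticore is convex, so $x$ is its only minimizer there.

It follows that $\hat y\ne\hat x$ whenever $y\ne x$. At the first index $k$ where the two sorted vectors differ, Lorenz domination forces $\hat x_k>\hat y_k$. So $y$ is lexicographically smaller than $x$, and does not Lorenz dominate it.
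\end{proof}

\subsection{Decomposability of \lexmax}

\begin{corollary}\label{cor:decomp}
On instances in which $\W$ is submodular, the \lexmax\ solution is weakly decomposable. If the disagreement points come from a strongly decomposable mechanism, then the \lexmax\ mechanism is strongly decomposable.
\end{corollary}

\begin{proof}
Let $S$ be a component. By Proposition~\ref{pro:decomp} and Lemma~\ref{lem:slope} we have $x(S)=f(S)$, and so $p(S)=\W(S)-\sum_{i\in S}v_i(A^*)\ge0$. The same holds for the component $\bar S$. As $p(\N)=0$, we get $p(S)=0$.

If the disagreement mechanism is strongly decomposable, then each $i\in S$ has the same $d_i$ in $I_S$ as in $I$. The function $f$ of $I_S$ is then the restriction of $f$ to subsets of $S$, so by Theorem~\ref{thm:lorenz} the \lexmax\ solution of $I_S$ is $x^S$. Agent $i$ has utility $d_i+x_i^S$ in $I_S$ and $d_i+x_i$ in $I$, and these are equal by Proposition~\ref{pro:decomp}.
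\end{proof}

\begin{remark}
The Lipschitz bound of~\cite{BF19} also follows from~\eqref{eq:key}. Keep $\pi$ fixed, add a function $e$ to the valuation of one agent, and suppose that the new function $f'$ is again submodular. All values of $f'-f$ lie in an interval of length $\delta=\max e-\min e$. Take $P=Q=\N$, let $S$ be critical at $s$ under $f$, and let $T$ be critical at $t$ under $f'$. Then~\eqref{eq:key} holds with $\delta$ subtracted from its last term, so $S\subseteq T$ whenever $t>s+\delta$. Hence no threshold rises by more than $\delta$, and by symmetry none drops by more than $\delta$.
\end{remark}

\subsection{Comparison with earlier proofs}\label{sec:compare}

\noindent{\bf The proof of Babaioff and Feige:}
In~\cite{BF19}, existence is proved by linear programming duality. The dual is bounded by showing that $f$ is fractionally subadditive, using a minimal counterexample in the submodular case and a result of~\cite{Fei09} in the monotone case. Lorenz domination needs a separate argument. One runs a water filling algorithm, proves that the sets with $y(S)=f(S)$ (the \emph{tight} sets) form a lattice, deduces that the algorithm distributes all the welfare, and compares partial sums phase by phase. Strong decomposability is obtained by splitting the anticore constraints among the components and following the algorithm on each. We need none of these steps.

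\medskip\noindent{\bf Proofs for general submodular functions:}
The vector $x$ is the lexicographically optimal base of Fujishige~\cite{Fuj80}, and also the egalitarian solution of Dutta and Ray~\cite{DR89}. This literature offers two further routes to the theorem.

The first is recursive. One finds a set that minimizes $f(S)/|S|$, divides $f(S)$ equally within it, contracts the set and repeats. One must then check that contraction preserves submodularity, that the ratios do not decrease, that the pieces form a feasible vector, and that this vector is Lorenz dominating.

The second, which is the shortest that we know, is an exchange argument (see~\cite{Fuj80} and \cite[Section~2]{FM22}). One takes an extremal point of the anticore and proves that its tight sets form a lattice. A small transfer from a richer to a poorer agent must be blocked by a tight set. Taking unions and intersections of the blocking sets shows that each set $\{i: x_i\le t\}$ is tight, and from this one deduces nonnegativity and Lorenz domination.

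Lemma~\ref{lem:nest} costs the same as the lattice lemma alone. The slope comparison of Lemma~\ref{lem:slope} replaces the extremal point, the transfers and the assembly of tight sets. Nonnegativity is visible from the definition of $x$. Decomposability, which on either route requires an additional argument relating an instance to its subinstances, is here the equality case of an inequality that was already used for feasibility.

If all one wants is case~1 of Theorem~\ref{thm:exist}, then the classical argument of Edmonds~\cite{Edm70} (take a maximal nonnegative vector obeying the upper bounds, and the union of its tight sets) is at least as short as ours. However, it gives an arbitrary point of the WS-core. Our saving is in the proof of the full theorem.

\medskip\noindent{\bf Sources of the ingredients:}
Lemma~\ref{lem:nest} is an instance of the monotone comparative statics of Topkis~\cite{Top78}. Its case $P=Q$ is a basic fact about principal partitions (see \cite[Proposition~3.1]{FM22}). The identity in Lemma~\ref{lem:slope} can be derived from the results of~\cite{Edm70,Fuj80}, and an integer counterpart appears in~\cite{FM18}. Testing Lorenz domination with the functions $(t-y_i)^+$ goes back to Hardy, Littlewood and P\'olya~\cite{HLP29}. That the solution without transfers lies in the anticore is noted in~\cite{BF19}.

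Inequality~\eqref{eq:mono} is the population monotonicity of the Dutta--Ray solution~\cite{Dut90}, which Hokari~\cite{Hok00} derives from a formula for that solution. The step from population monotonicity to the core constraints appears in Sprumont~\cite{Spr90}. There is no conflict with the failure of population monotonicity shown in~\cite{BF19}, because $x^P$ is computed with the disagreement utilities of the whole instance.

\begin{thebibliography}{99}

\bibitem{BF19} M.~Babaioff and U.~Feige. A new approach to fair distribution of welfare. arXiv:1909.11346, 2019.

\bibitem{BM01} A.~Bogomolnaia and H.~Moulin. A new solution to the random assignment problem. \emph{Journal of Economic Theory}, 100:295--328, 2001.

\bibitem{Dut90} B.~Dutta. The egalitarian solution and reduced game properties in convex games. \emph{International Journal of Game Theory}, 19:153--169, 1990.

\bibitem{DR89} B.~Dutta and D.~Ray. A concept of egalitarianism under participation constraints. \emph{Econometrica}, 57:615--635, 1989.

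\bibitem{Edm70} J.~Edmonds. Submodular functions, matroids, and certain polyhedra. In \emph{Combinatorial Structures and Their Applications}, pages 69--87. Gordon and Breach, 1970.

\bibitem{Fei09} U.~Feige. On maximizing welfare when utility functions are subadditive. \emph{SIAM Journal on Computing}, 39:122--142, 2009.

\bibitem{FM18} A.~Frank and K.~Murota. Discrete decreasing minimization, Part~II: Views from discrete convex analysis. arXiv:1808.08477, 2018.

\bibitem{FM22} A.~Frank and K.~Murota. Decreasing minimization on base-polyhedra: Relation between discrete and continuous cases. arXiv:2202.06561, 2022.

\bibitem{Fuj80} S.~Fujishige. Lexicographically optimal base of a polymatroid with respect to a weight vector. \emph{Mathematics of Operations Research}, 5:186--196, 1980.

\bibitem{HLP29} G.~H.~Hardy, J.~E.~Littlewood and G.~P\'olya. Some simple inequalities satisfied by convex functions. \emph{Messenger of Mathematics}, 58:145--152, 1929.

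\bibitem{Hok00} T.~Hokari. Population monotonic solutions on convex games. \emph{International Journal of Game Theory}, 29:327--338, 2000.

\bibitem{LLN06} B.~Lehmann, D.~Lehmann and N.~Nisan. Combinatorial auctions with decreasing marginal utilities. \emph{Games and Economic Behavior}, 55:270--296, 2006.

\bibitem{Mou92} H.~Moulin. An application of the Shapley value to fair division with money. \emph{Econometrica}, 60:1331--1349, 1992.

\bibitem{Sha62} L.~S.~Shapley. Complements and substitutes in the optimal assignment problem. \emph{Naval Research Logistics Quarterly}, 9:45--48, 1962.

\bibitem{Spr90} Y.~Sprumont. Population monotonic allocation schemes for cooperative games with transferable utility. \emph{Games and Economic Behavior}, 2:378--394, 1990.

\bibitem{Top78} D.~M.~Topkis. Minimizing a submodular function on a lattice. \emph{Operations Research}, 26:305--321, 1978.

\end{thebibliography}

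\appendix

\section{Shared Rental}\label{app:rental}

Two hypotheses need to be checked for the Shared-Rental problem. The first is classical~\cite{Sha62}, and is quoted in~\cite{BF19} from~\cite{LLN06}. The second is stated in~\cite{BF19} as an observation. We include proofs so that the paper is self-contained, starting with the standard alternating path argument. Room values may be negative and may have ties.

\begin{proposition}\label{pro:match}
In the Shared-Rental problem, $\W$ is submodular.
\end{proposition}

\begin{proof}
Every matching of some of the agents to rooms extends to a full assignment. So $\W(S)$ is the largest value of a matching whose set of agents is exactly $S$. Superimpose an optimal matching for $S\cup T$, colored red, and an optimal matching for $S\cap T$, colored blue. The result is a disjoint union of alternating paths and cycles, where a shared edge counts as a cycle of length two.

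Each agent of $S\setminus T$ or $T\setminus S$ is an endpoint of a path, and her edge is red. No path joins two such agents, since a path between two agents has even length and so its end edges differ in color. Swap the colors on the paths that contain an agent of $T\setminus S$. Now the red edges match exactly $S$ and the blue edges match exactly $T$, and the total value is unchanged. Hence $\W(S)+\W(T)\ge\W(S\cup T)+\W(S\cap T)$.
\end{proof}

As in~\cite{BF19}, RP handles ties by letting each agent, in her turn, keep those remaining alternatives that are best for her. Thus, for a given order of the agents, RP selects an alternative whose list of values, read in that order, is lexicographically largest.

\begin{proposition}\label{pro:rp}
RP is strongly decomposable.
\end{proposition}

\begin{proof}
Fix a component $S$ and an order of $\N$. Let $A$ and $B$ be the outcomes in $I_S$ and $I_{\bar S}$ under the induced orders. They are Pareto optimal for $S$ and for $\bar S$, respectively, so they combine into an alternative $C$ as in Definition~\ref{def:comp}. Suppose that some $D$ is lexicographically better than $C$, and consider the first agent who values the two differently. If she is in $S$ then $D$ beats $A$ in $I_S$, and otherwise $D$ beats $B$ in $I_{\bar S}$. Both are impossible. So the outcome in $I$ gives each $i\in S$ the value $v_i(C)=v_i(A)$. Finally, a uniformly random order of $\N$ induces a uniformly random order of $S$.
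\end{proof}

Together with Theorems~\ref{thm:exist} and~\ref{thm:lorenz} and Corollary~\ref{cor:decomp}, the two propositions give the following.

\begin{corollary}
In the Shared-Rental problem, for every disagreement point, the WS-core contains a unique Lorenz dominating solution. It is also the unique \lexmax\ solution and the unique min-square solution, and it is weakly decomposable. With RP, or with any other strongly decomposable disagreement mechanism, the mechanism that selects this solution is strongly decomposable.
\end{corollary}

\begin{remark}
Another such disagreement mechanism, when preferences are strict, is the Eating mechanism of~\cite{BM01}. In that case, if $S$ is a component, a Pareto optimal matching for $S$ and one for $\bar S$ never share a room. The outcome of Eating is a lottery over Pareto optimal matchings~\cite{BM01}. So its runs on $I_S$ and on $I_{\bar S}$ touch disjoint sets of rooms, and together they form its run on $I$.
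\end{remark}

\end{document}
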